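# Tristability of exciton-polariton condensates under a single Gaussian pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional open-dissipative Gross-Pitaevskii equation with a single Gaussian pump can have three coexisting, exponentially stable states. The result concerns the full field equation, with attractive interaction and weak dissipation. As a wide pump is strengthened, a stable centred soliton appears next to the stable vacuum. It then gives way to two stable mirror-image solitons, which persist as the peak pump approaches $\sqrt e$ times the loss rate. Both transition points are obtained in closed form. For every pump width we find the sharp weak-dissipation threshold for condensation and prove bistability just above it. This threshold depends on the interaction and lies parametrically below the linear one.

---

An exciton-polariton condensate (EPC) is maintained by a balance of pumping, loss and gain saturation [1], and a finite pump spot can localize it without a trap [2]. To use such a spot as a memory element, one needs several states that are stable at the same pump power.

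Yu, Xue, Zhuang, Zhao and Liu [3] studied this question for a Gaussian pump, using a Gaussian ansatz and simulations. Their multistable region contains one stable state and two metastable states that decay into it, so only one of the three survives at long times.

Related models have been explored numerically. Without saturation, the focusing solitons of a Gaussian gain channel were found to be unstable [4]. With saturation but no linear loss, Kartashov, Konotop and Vysloukh [5] found a pitchfork bifurcation to two stable asymmetric solitons in a $\cos^2$ channel. Theirs is the closest earlier work, and it is where this symmetry breaking was discovered. Other hot-spot models are reviewed in [6]. Recently, Utesov *et al.* [7] obtained on-off bistability in a reservoir model from a quintic amplitude equation, with numerical and experimental support. Existence and stability have also been studied in a harmonic trap [8]. We know of no proof of coexisting stable states for the trap-free equation of [3], and of no report of three such states.

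In this Letter we prove tristability for that equation, with the same Gaussian pump and no trial function. We reduce the stability problem rigorously to a $3\times3$ matrix, and from it obtain the transition points and the condensation threshold. The proofs are in the Supplemental Material below.

***EPCs system:*** The model of [3] is

$$
i\psi_t=\Big[-\tfrac12\partial_x^2+g|\psi|^2+\tfrac i2\big(P(x)-\gamma-\eta|\psi|^2\big)\Big]\psi,\qquad P=P_0e^{-x^2/w^2},\tag{1}
$$

with $x\in\mathbb R$ and $P_0,\gamma,\eta,w>0$.

A *steady state* is a solution $e^{i\omega t}\phi(x)$ with $\omega$ real and $\phi\in H^2$. We call it *stable* if every solution that starts close enough to $\phi$ in $H^1$ satisfies

$$\|\psi(t)-e^{i(\omega t+\theta)}\phi\|_{H^1}\le Ce^{-\sigma t}\|\psi(0)-\phi\|_{H^1}$$

for some constant phase $\theta$, with fixed $C,\sigma>0$. No symmetry is imposed on the perturbation. We call a steady state *unstable* if its linearization has an eigenvalue with positive real part.

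For $g<0$ the independent parameters are

$$
\varepsilon=\eta/|g|,\qquad r=P_0/\gamma,\qquad D=(\gamma w^2|g|/\eta)^{1/4}.
$$

Measure $x$ in units of $w/D$, $t$ in units of $(w/D)^2$, and $\psi$ in units of $D/(w\sqrt{|g|})$. Then (1) becomes

$$
\psi_t=X(\psi):=\tfrac i2\psi_{xx}+i|\psi|^2\psi+\tfrac\varepsilon2W\psi,\qquad W=p-D^2-|\psi|^2,\quad p=rD^2e^{-x^2/D^2}.\tag{2}
$$

Throughout, "small $\varepsilon$" means $0<\varepsilon<\varepsilon_0(r,D)$.

***Non-Hermitian spectrum:*** Put $y=x-\xi$, $Q=\kappa\,\mathrm{sech}\,\kappa y$, $\rho=Q^2$, and $\langle f\rangle=(2\kappa)^{-1}\int f\rho$. With $W$ evaluated at $Q$, define

$$
F=\langle W\rangle,\qquad A=\langle yW\rangle,\qquad J(x)=\int_{-\infty}^x(W-F)\rho,\qquad B=\frac1{2\kappa}\int WJ .
$$

We use the following system for the amplitude, position and scaled momentum $\zeta=(\kappa,\xi,u)$, in the slow time $\varepsilon t$:

$$
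\dot\zeta=Z(\zeta):=(\kappa F,\;u+A,\;B).\tag{3}
$$

Its first two components are those of standard soliton perturbation theory [9]. The force $B$ arises only at order $\varepsilon^2$, through the action of the gain on the internal current $J$. This force decides where the soliton can rest.

**Theorem 1.** *(a) Let $Z(\zeta_0)=0$, and suppose that the eigenvalues $\Lambda_1,\Lambda_2,\Lambda_3$ of $M=dZ(\zeta_0)$ have nonzero real parts. For small $\varepsilon$, Eq. (2) has a steady state $\phi=Q_{\kappa_0,\xi_0}+O(\varepsilon)$ in $H^2$. The spectrum of its linearization consists of the simple eigenvalue $0$, three eigenvalues $\varepsilon\Lambda_k+o(\varepsilon)$, and a subset of $\{\mathrm{Re}\,\lambda<-\varepsilon D^2/4\}$. The state is stable if all $\mathrm{Re}\,\Lambda_k<0$, and unstable otherwise.*

*(b) Let $\Gamma=\int P=\sqrt\pi P_0w$. For any $g$, the vacuum $\psi=0$ of (1) is stable if $\Gamma^2<4\gamma$.*

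Since $\Gamma^2/\gamma=\pi r^2D^4\varepsilon$, the vacuum is stable for small $\varepsilon$, even when $P_0>\gamma$. Weak waves leave the spot before they are amplified, whereas a self-bound soliton stays in it.

***Multistability:*** Define the excess pump and two constants,

$$
G=(r-1)D^2=(P_0-\gamma)\,w\sqrt{\frac{|g|}{\gamma\eta}},\qquad
G_1=\frac{\sqrt2\,\pi}{3}\approx1.48,\qquad G_2=\frac{\pi^2-2}{2\sqrt{\pi^2-6}}\approx2.00 .
$$

**Theorem 2.** *For every $\delta>0$ there is $D_0$ such that the following holds for $D\ge D_0$ and small $\varepsilon$.*

1. *If $G\le G_1-\delta$, the vacuum is the only steady state, and it is stable.*
2. *If $G_1+\delta\le G\le G_2-\delta$, the vacuum and a centred soliton are both stable. A second, wider centred soliton is unstable.*
3. *If $G\ge G_2+\delta$ and $P_0\le(\sqrt e-\delta)\gamma$, there are at least three stable states: the vacuum and two off-centre solitons that are mirror images of each other. If also $G\le1/\delta$, both centred solitons exist and are unstable.*

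The unstable solitons have growth rates of order $\varepsilon$, so they are metastable in the sense of [3].

The mechanism can be read from a pump that is quadratic around the soliton, $p-D^2=h+sy-cy^2$. In that case

$$
F=h-c\ell-\tfrac23\kappa^2,\qquad A=s\ell,\qquad B=-\tfrac s2\big(\beta-4c\ell^2+2\ell F\big),\tag{4}
$$

where

$$\ell=\langle y^2\rangle=\frac{\pi^2}{12\kappa^2},\qquad\beta=\frac{\pi^2-6}{9}.$$

The saturation term $\beta$ pushes the soliton down the gain gradient, and the curvature term $4c\ell^2$ pulls it back. Off the centre they balance at

$$
\kappa^4=c\,\kappa_*^4,\qquad \kappa_*^4=\frac{\pi^4}{4(\pi^2-6)}.\tag{5}
$$

***Steady state:*** At fixed $G>G_2$ and $D\to\infty$, the two stable solitons have $\kappa\to\kappa_*$ and $\xi\to\pm\sqrt{G-G_2}$. At fixed $r\in(1,\sqrt e)$ they sit where pump and loss are equal. In the original units this is at $x\simeq\pm w\sqrt{\ln r}$, and each soliton holds

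$$
n\simeq\frac{2\kappa_*D}{w|g|}\,(1-2\ln r)^{1/4}
$$

particles. At $r=\sqrt e$ these positions reach the inflection points of the Gaussian.

For a pump of arbitrary width, set

$$
r_c(D)=\min_{\kappa>0}R(\kappa),\qquad R(\kappa)=\frac{1+2\kappa^2/(3D^2)}{\Theta(\kappa)},\qquad\Theta(\kappa)=\int_0^\infty e^{-t^2/(\kappa D)^2}\mathrm{sech}^2t\,dt .\tag{6}
$$

**Theorem 3.** *(a) Let $g<0$, $D>0$ and $r<r_c(D)$. For small $\varepsilon$ there is no nonzero steady state.*

*(b) Let $g<0$. For every $D>0$ there is $r_c'>r_c$ such that, for $r_c<r<r_c'$ and small $\varepsilon$, a stable centred soliton coexists with the stable vacuum.*

*(c) If $g>0$ and $\Gamma^2\le\gamma\min\{1/5,\ g/(2\eta)\}$, there is no nonzero steady state.*

Thus $\gamma r_c(D)$ is the sharp threshold for the existence of a condensate as $\varepsilon\to0$. The variational threshold of [3], $\sqrt{\gamma/2}\,(1+\sqrt{1+2\gamma w^2})/w$, is independent of $g$ and $\eta$. It exceeds $\gamma r_c$ by a factor of order $\varepsilon^{-1/2}$. By part (c), reversing the sign of $g$ in this regime removes every steady condensate.

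In summary, one Gaussian pump can support three nonlinearly stable states of Eq. (1), with explicit transition points. The constants $\varepsilon_0$ and $D_0$ are not computed, so our results do not decide the regime $\eta\sim|g|$ simulated in [3]. Above threshold we do not exclude further attractors, such as multi-peak states.

## Supplemental Material

### A. Proof of Theorem 1

Let $\omega=\kappa^2/2$, $L_+=-\frac12\partial_x^2+\omega-3Q^2$ and $L_-=-\frac12\partial_x^2+\omega-Q^2$. Their kernels are spanned by $Q'$ and $Q$, respectively. On real and imaginary parts, the linearization at $\varepsilon=0$ is $\mathcal L_0=\Sigma L$, where $L=\mathrm{diag}(L_+,L_-)$ and $\Sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

We use two known results.

- The spectrum of $\mathcal L_0$ on $L^2$ is $\{0\}\cup\pm i[\omega,\infty)$. Its only eigenvalue, embedded or not, is $0$, with algebraic multiplicity four [10].
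- A $C_0$ semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded on $\mathrm{Re}\,\lambda\ge0$ (Gearhart-Prüss [11]).

The passage from spectral to nonlinear stability parallels work on the Lugiato-Lefever equation [12]. The Green-function bounds follow [13].

Write $j=\mathrm{Im}(\bar\psi\psi_x)$. Equation (2) has the exact balance laws $dI(\psi)X(\psi)=\varepsilon H(\psi)$, where

$$
I=\Big(\int|\psi|^2,\ \int x|\psi|^2,\ \frac1\varepsilon\int j\Big),\qquad
H=\Big(\int W|\psi|^2,\ \frac1\varepsilon\int j+\int xW|\psi|^2,\ \frac1\varepsilon\int Wj\Big).\tag{7}
$$

*Step 1: existence.* Fix $0<\alpha<\kappa_0$ and let $Y^k=\{f:\cosh(\alpha x)f\in H^k\}$. For $\kappa$ near $\kappa_0$, the operators $L_\pm:Y^2\to Y^0$ are invertible between the $L^2$-orthogonal complements of their kernels.

Seek $\phi=Q+\varepsilon^2a+i\varepsilon b$ with real $a\perp Q'$ and $b\perp Q$. The equation $X(\phi)=i\omega\phi$ becomes

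$$
L_-b=-\tfrac12WQ+O(\varepsilon^2),\qquad L_+a=Qb^2+\tfrac12Wb+O(\varepsilon^2),
$$

with remainders polynomial in $\varepsilon^2,a,b$. Project the first equation orthogonally to $Q$ and the second orthogonally to $Q'$. At $\varepsilon=0$ the system is triangular with invertible diagonal. The implicit function theorem therefore gives $a,b\in Y^2$, smooth in $(\kappa,\xi,\varepsilon^2)$.

The residual $X(\phi)-i\omega\phi$ now lies in the real span of $Q$ and $iQ'$. The differentials of mass and momentum at $\phi$ are independent on that span, and they annihilate $i\phi$. By (7), the residual vanishes exactly when

$$\int W|\phi|^2=0,\qquad\frac1\varepsilon\int Wj=0.\tag{8}$$

At $\varepsilon=0$ we have $L_-b=-\frac12(W-F)Q$. The identity

$$(Qb'-bQ')'=-2QL_-b\tag{9}$$

then gives $Qb'-bQ'=J$. So (8) reads $(F,B)+O(\varepsilon^2)=0$.

The Jacobian $\partial(F,B)/\partial(\kappa,\xi)$ is invertible because $M$ is. Hence (8) has a solution $(\kappa_\varepsilon,\xi_\varepsilon)=(\kappa_0,\xi_0)+O(\varepsilon^2)$. Let $\phi$ be the resulting steady state and $\mathcal L=dX(\phi)-i\omega$ its linearization. Phase invariance gives $\mathcal L(i\phi)=0$.

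*Step 2: the small eigenvalues.* For $\zeta$ near $\zeta_0$ put $\tilde J=J+(u+A-Fy)\rho$. Using $\kappa\rho_\kappa=2\rho+y\rho'$ and $\int J=-2\kappa A$, we find

$$
\tilde J'=W\rho-\kappa F\rho_\kappa-(u+A)\rho_\xi,\qquad\int\tilde J=2\kappa u,\qquad\int W\tilde J=2\kappa(B+Fu).\tag{10}
$$

Define $\tilde b\perp Q$ by $(\tilde b/Q)'=\tilde J/\rho$, and set $\Psi(\zeta)=Q+i\varepsilon\tilde b$. The ratio $\tilde J/\rho$ and its derivatives grow at most polynomially, so $\Psi$ is smooth in $\zeta$ with values in $Y^2$. At $\zeta_0$ we have $\tilde J=J$, and hence $\phi=\Psi(\zeta_0)+O(\varepsilon^2)$ in $Y^2$.

By (9) and (10), $L_-\tilde b+\frac12WQ=\kappa FQ_\kappa+(u+A)Q_\xi$. With $I_0=2\kappa(1,\xi,u)$, we obtain

$$
X(\Psi)-\tfrac i2\kappa^2\Psi=\varepsilon\,d\Psi\,Z+O(\varepsilon^2),\qquad I(\Psi)=I_0+O(\varepsilon^2),\qquad H(\Psi)=dI_0\,Z+O(\varepsilon^2).\tag{11}
$$

These estimates also hold after one derivative in $\zeta$. Let $\Psi_k=\partial\Psi/\partial\zeta_k$ at $\zeta_0$. Differentiating the first relation gives

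$$
\mathcal L\Psi_k=\varepsilon\sum_l\Psi_lM_{lk}+\kappa_0\delta_{k1}\,i\phi+O(\varepsilon^2)\quad\text{in }L^2.\tag{12}
$$

The difference $\mathcal L-\mathcal L_0$ is $O(\varepsilon)$ in operator norm. So the spectral projection $\Pi$ of $\mathcal L$ for the disc $|\lambda|<\kappa_0^2/4$ has rank four, and the inverse of $\mathcal L$ on the range of $1-\Pi$ is bounded uniformly in $\varepsilon$. Applying $1-\Pi$ to (12) shows that

$$f_k:=\Pi\Psi_k=\Psi_k+O(\varepsilon^2).$$

The vectors $i\phi,f_1,f_2,f_3/\varepsilon$ tend to $iQ,Q_\kappa,Q_\xi,iyQ$, so they form a basis of the range of $\Pi$. Write $\mathcal Lf_k=\sum_lf_l\mathcal M_{lk}$ modulo $i\phi$.

Now differentiate the balance laws at $\phi$ and use the phase invariance of $I$. This gives

$$dI(\phi)\,\mathcal Lf=\varepsilon\,dH(\phi)f.$$

After integration by parts, $dI(\phi)$ and $dH(\phi)$ are bounded on $L^2$ with norm $O(1/\varepsilon)$, so the identity holds for all $f\in H^2$. Both functionals annihilate $i\phi$, and they differ from $dI(\Psi)$ and $dH(\Psi)$ by $O(\varepsilon)$. Taking $f=f_k$ and using (11), we get

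$$
\big(dI_0+O(\varepsilon)\big)\mathcal M=\varepsilon\big(dI_0\,M+O(\varepsilon)\big).
$$

Since $dI_0$ is invertible, $\mathcal M=\varepsilon M+O(\varepsilon^2)$. The eigenvalues in the disc are therefore a simple zero and $\varepsilon\Lambda_k+o(\varepsilon)$.

*Step 3: the remaining spectrum.* Put $\mu=\lambda+\varepsilon D^2/2$ and $\chi=e^{-\alpha|x|/2}$. We have $\mathcal L=\mathcal L_\infty+\chi U\chi$, where $\mathcal L_\infty=i(\frac12\partial_x^2-\omega)-\varepsilon D^2/2$ and $U$ is a uniformly bounded matrix function.

For $\mathrm{Re}\,\mu>0$, the resolvent $R_\infty$ of $\mathcal L_\infty$ has norm at most $1/\mathrm{Re}\,\mu$. In the components $(f,\bar f)$ it is diagonal, with kernels bounded by $|2(\omega\mp i\mu)|^{-1/2}$. Thus $\chi R_\infty\chi$ is Hilbert-Schmidt, with norm $O(|\mu|^{-1/2})$ for large $|\mu|$. Consider the identity

$$
(\lambda-\mathcal L)^{-1}=R_\infty+R_\infty\chi U(1-\chi R_\infty\chi U)^{-1}\chi R_\infty .\tag{13}
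$$

By the analytic Fredholm theorem, the spectrum in $\mathrm{Re}\,\mu>0$ consists of isolated eigenvalues. They satisfy $|\mu|\le C$, with $C$ independent of $\varepsilon$. For fixed $\varepsilon$, (13) also bounds the resolvent on $\{\mathrm{Re}\,\mu\ge\varepsilon D^2/4,\ |\mu|>C\}$.

Suppose that, along a sequence $\varepsilon\to0$, there are eigenvalues with $\mathrm{Re}\,\mu\ge\varepsilon D^2/4$ and $|\lambda|\ge\kappa_0^2/4$. Normalize the eigenfunctions in $H^1$. With $L$ taken at $(\kappa_\varepsilon,\xi_\varepsilon)$, they satisfy

$$\mu f=\Sigma Lf+\varepsilon Vf,\qquad|V|+|V'|\le C\chi^2.$$

Take the $L^2$ product with $Lf$. Since $\Sigma$ is skew, $\mathrm{Re}\,\mu\,(Lf,f)=\varepsilon\,\mathrm{Re}(Lf,Vf)$. Integrating by parts and dividing by $\mathrm{Re}\,\mu$ gives

$$(Lf,f)\le C\int\chi^2(|f|^2+|f'|^2).$$

On the other hand, $(Lf,f)\ge C^{-1}\|f\|_{H^1}^2-C\int\chi^2|f|^2$. So $\int\chi^2(|f|^2+|f'|^2)$ is bounded below.

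The eigenvalue equation bounds $f$ in $H^2$. A subsequence therefore converges in $H^1_{\rm loc}$ to a nonzero $H^2$ eigenfunction of $\mathcal L_0$ with nonzero eigenvalue. This contradicts [10], and the statement about the spectrum follows.

*Step 4: nonlinear stability.* Assume that all $\mathrm{Re}\,\Lambda_k<0$, and fix a small $\varepsilon$. By Steps 2 and 3 and [11], $e^{t\mathcal L}$ decays exponentially in $L^2$ on the spectral complement of $i\phi$. It then decays in the domain $H^2$ of $\mathcal L$, and by interpolation in $H^1$.

Write $\psi=e^{i(\omega t+\theta(t))}(\phi+f)$ with $f$ in that complement. Because $H^1(\mathbb R)$ is an algebra,

$$f_t=\mathcal Lf-i\theta_t(\phi+f)+O(\|f\|_{H^1}^2).$$

Projection on the zero mode gives $\theta_t=O(\|f\|_{H^1}^2)$. Duhamel's formula then gives exponential decay of $f$ for small data, and exponential convergence of $\theta$. This proves (a).

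For (b), work in the original units with $\mu=\lambda+\gamma/2$, $\chi=\sqrt{P/2}$ and $U=1$. If $\mathrm{Re}\,\lambda\ge0$, then

$$\|\chi R_\infty\chi\|\le\frac{\Gamma}{2\sqrt{2|\mu|}}\le\frac{\Gamma}{2\sqrt\gamma}<1.$$

So (13) bounds the resolvent there, and Step 4 applies without the phase. ∎

### B. Derivation of Eq. (4)

The formulas for $F$ and $A$ follow from $\langle y^2\rangle=\ell$ and $\langle\rho\rangle=2\kappa^2/3$. For $B$, write

$$W=F+sy+\tilde W,\qquad\tilde W=-c(y^2-\ell)-\big(\rho-\tfrac23\kappa^2\big).$$

Then $J=-sS+J_o$. Here $S(y)=\int_y^\infty t\rho\,dt$ is even, and $J_o$ is odd with $J_o'=\tilde W\rho$. Parity and integration by parts give

$$
2\kappa B=-2\kappa s\ell F-\frac s2\int y^2\tilde W\rho-s\int\tilde WS .
$$

The required moments are

$$
\int y^2\rho=\int S=\frac{\pi^2}{6\kappa},\qquad\int y^4\rho=3\int y^2S=\frac{7\pi^4}{120\kappa^3},\qquad\int y^2\rho^2=\beta\kappa,\qquad\int\rho S=\kappa .
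$$

They yield

$$
\int y^2\tilde W\rho=\frac{2\kappa}3-\frac{2\pi^4c}{45\kappa^3},\qquad\int\tilde WS=\Big(\frac{\pi^2}9-1\Big)\kappa-\frac{\pi^4c}{180\kappa^3}.
$$

The first integral plus twice the second equals $2\kappa(\beta-4c\ell^2)$. This proves (4).

Now let $c>0$, and consider a zero of $Z$ with $s\ne0$. There $F=0$ and $4c\ell^2=\beta$, which is (5). Note that $\partial_\xi h=s$ and $\partial_\xi s=-2c$, and put $\nu=\frac43\kappa^2-2c\ell$. In the variables $(\delta\kappa/\kappa,\ s\,\delta\xi,\ s\,\delta u)$ the Jacobian is

$$
\begin{pmatrix}-\nu&1&0\\-2\ell s^2&-2c\ell&1\\(\ell\nu-8c\ell^2)s^2&-\ell s^2&0\end{pmatrix}.\tag{14}
$$

Its characteristic polynomial is $\Lambda^3+a_2\Lambda^2+a_1\Lambda+a_0$, with

$$
a_2=\tfrac43\kappa^2,\qquad a_1=3\ell s^2+2c\ell\nu,\qquad a_0=2\beta s^2 .
$$

We have $\nu>0$, because $2c\ell=6\beta\kappa^2/\pi^2<\frac23\kappa^2$. So all coefficients are positive, and

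$$
a_2a_1-a_0\ge\Big(\frac{\pi^2}3-2\beta\Big)s^2=\frac{\pi^2+12}9\,s^2>0.\tag{15}
$$

By the Routh-Hurwitz criterion, all three eigenvalues have negative real part.

### C. Proof of Theorem 2

The vacuum is stable by Theorem 1(b).

*Part 1.* As $D\to\infty$,

$$
D^2(R-1)=\frac{D^2(1-\Theta)+\frac23\kappa^2}{\Theta}\longrightarrow\ell+\tfrac23\kappa^2
$$

locally uniformly in $\kappa$. Since $\Theta\le1$ and $1-\Theta$ decreases in $\kappa$, the minimizers stay in a compact subset of $(0,\infty)$. The limit has minimum $G_1$, attained at $\kappa^4=\pi^2/8$. Hence $D^2(r_c-1)\to G_1$, and Theorem 3(a), proved in Section D, gives part 1.

For parts 2 and 3, Theorem 1 reduces the problem to finding hyperbolic zeros of $Z$ of the stated types. It suffices to find them along a subsequence of any admissible sequence $(r,D)$ with $D\to\infty$. We may therefore assume that $G$ converges or that $G\to\infty$.

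*Convergent $G$.* Here $p-D^2\to G-x^2$ with all derivatives, locally uniformly and with uniform polynomial bounds. So $Z$ converges in $C^1_{\rm loc}$ to the field given by (4) with $h=G-\xi^2$, $s=-2\xi$ and $c=1$. Hyperbolic zeros of this limit persist and keep their type.

The centred zeros have $\xi=u=0$ and $G=\ell+\frac23\kappa^2$. For $G>G_1$ there are two, with $\kappa_-^4<\pi^2/8<\kappa_+^4$. Their eigenvalues are $-\nu$ and the roots of

$$\Lambda^2+2\ell\Lambda+4\ell^2-\beta=0 .$$

At $\kappa_-$ we have $\nu<0$ and $4\ell^2>\beta$, so this zero is a hyperbolic saddle. At $\kappa_+$ we have $\nu>0$. This zero is stable for $\kappa_+<\kappa_*$ and is a hyperbolic saddle for $\kappa_+>\kappa_*$. The change occurs at

$$G=\frac{\pi^2}{12\kappa_*^2}+\frac23\kappa_*^2=G_2 .$$

For $G>G_2$ there are also the zeros $\kappa=\kappa_*$, $\xi=\pm\sqrt{G-G_2}$, $u=-A$. They are stable by (15).

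*Divergent $G$.* We may assume $r\to r_\infty\in[1,\sqrt e)$. For $\xi>0$ set $h=p(\xi)-D^2$, $s=p'(\xi)$ and $c=-p''(\xi)/2$. We use $h$, restricted to a bounded interval, as a coordinate in place of $\xi$. Then

$$
\xi^2=D^2\ln\frac r{1+h/D^2}\to\infty,\qquad s=-2\xi\Big(1+\frac h{D^2}\Big)\to-\infty,\qquad c\to c_\infty=1-2\ln r_\infty>0 .
$$

The Taylor remainder $E=p(\xi+y)-p(\xi)-sy+cy^2$ satisfies $|E|+|\partial_\xi E|\le C|y|^3/D$, and $\partial_\xi c=O(1/D)$. The quantities $F$ and $A$ are linear in $W$, and $B$ is quadratic. So (4) holds with errors $O(1/D)$ in $F$ and $A$, and $O(|s|/D)$ in $B$. The same bounds hold for the first derivatives of these errors in $\kappa$ and $\xi$.

Since $\partial_h=s^{-1}\partial_\xi$, the pair $(F,-2B/s)$ converges in $C^1_{\rm loc}$, as a function of $(\kappa,h)$, to

$$\big(F_\infty,\ \beta-4c_\infty\ell^2+2\ell F_\infty\big),\qquad F_\infty=h-c_\infty\ell-\tfrac23\kappa^2 .$$

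The limit has a nondegenerate zero at $\kappa^4=c_\infty\kappa_*^4$. This zero persists, and setting $u=-A$ gives a zero of $Z$.

The Jacobian there is (14) up to errors. The third column is exact, the entries containing $s^2$ have errors $o(s^2)$, and the other entries have errors $o(1)$. Therefore

$$a_2\to\tfrac43\kappa^2,\qquad a_1/s^2\to3\ell,\qquad a_0/s^2\to2\beta .$$

The margin in (15) is proportional to $s^2$, so the Routh-Hurwitz conditions hold for large $D$. The reflection $x\to-x$ supplies the second stable soliton. ∎

### D. Proof of Theorem 3

Note that $F(\kappa,0)=D^2\Theta(\kappa)\,(r-R(\kappa))$.

*(a)* Suppose that nonzero steady states exist along a sequence $\varepsilon\to0$. Put $N=\|\phi\|_2^2$ and $T=\|\phi'\|_2$, so that $\|\phi\|_\infty^2\le\sqrt N\,T$. Multiplying the stationary equation by $\bar\phi$ and integrating gives

$$
\int p|\phi|^2=D^2N+\int|\phi|^4,\qquad\tfrac12T^2+\omega N=\int|\phi|^4.\tag{16}
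$$

The first identity implies $D^2N\le\frac14\int p^2$. It also implies $D^2N\le\|p\|_1\sqrt N\,T$, so $N\le CT^2$.

With $k^2=2\omega-i\varepsilon D^2$ and $\mathrm{Re}\,k>0$, the stationary equation is

$$(-\partial_x^2+k^2)\phi=\big[2|\phi|^2-i\varepsilon(p-|\phi|^2)\big]\phi .$$

The Green function is bounded by $1/(2|k|)$. Taking the supremum norm gives $2|k|\le(2+\varepsilon)N+\varepsilon\|p\|_1$, and hence $|\omega|\le C(N+\varepsilon)^2$.

The second identity in (16) now yields $T^2\le C(N+\varepsilon)^2N$. Together with $N\le CT^2$, this bounds $N$ away from zero. By (16), $\int p|\phi|^2$ is then bounded away from zero as well.

A subsequence converges weakly in $H^1$ and locally uniformly to a nonzero solution of $\frac12\phi''+|\phi|^2\phi=\omega\phi$. Every such solution has the form $e^{i\theta}Q_{\kappa,\xi}$. Fatou's lemma in (16) gives $F(\kappa,\xi)\ge0$.

Both $p$ and the soliton density are even and decreasing away from their centres, so $F(\kappa,\xi)\le F(\kappa,0)$. Hence $r\ge R(\kappa)\ge r_c$, a contradiction.

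*(b)* The function $R$ is analytic and tends to infinity at both ends of $(0,\infty)$. Let $\kappa_c$ be a minimizer. For $r$ slightly above $r_c$, the equation $R(\kappa)=r$ has a root slightly above $\kappa_c$ with $R'>0$, that is, with $F_\kappa<0$.

By parity, $(\kappa,0,0)$ is a zero of $Z$. Its eigenvalues are $\kappa F_\kappa$ and the roots of $\Lambda^2-A_\xi\Lambda-B_\xi=0$. We have $A_\xi=\langle yp'\rangle<0$. By continuity and Theorem 1, it remains to show that $B_\xi<0$ at $(\kappa_c,r_c)$, where $F=F_\kappa=0$.

In the variable $y$, write $W=W_0+\xi p'+O(\xi^2)$ and $J=J_0+\xi J_1+O(\xi^2)$. Here $J_0=\int_0^yW_0\rho$ is odd, and $J_1=\int_{-\infty}^yp'\rho$ is even and positive. Both are $O(\rho)$ at infinity, so

$$
2\kappa B_\xi=\int(p'J_0+W_0J_1)=\int\frac{(J_0J_1)'}\rho=\int\frac{J_0J_1\rho'}{\rho^2}.
$$

It therefore suffices to prove that $J_0>0$ for $y>0$.

Let $t=\kappa y$, $T_a=\tanh a$, and $m(a)=-\frac d{da}p(a/\kappa)$. The function $m$ is a positive multiple of $ae^{-a^2/(\kappa D)^2}$. The conditions $F=0$ and $F_\kappa=0$ give, respectively,

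$$
W_0=\int_0^\infty m(a)(\mathbf 1_{t<a}-T_a)\,da-\kappa^2\big(\mathrm{sech}^2t-\tfrac23\big),\qquad\kappa^2=\tfrac34\int_0^\infty a\,m(a)(1-T_a^2)\,da .
$$

Integration yields $J_0=\kappa\int_0^\infty m(a)K(a,t)\,da$, where

$$
K(a,t)=T_{\min(a,t)}\big(1-T_{\max(a,t)}\big)-\tfrac14a(1-T_a^2)\,T_t(1-T_t^2).
$$

For $0<a\le t$ the kernel is positive, because $a(1-T_a^2)\le T_a$. For $a\ge t$ it has the sign of $1-\frac14a(1+T_a)(1-T_t^2)$, which decreases in $a$. So $K(\cdot,t)$ changes sign once, from positive to negative, at some point $a_t$. It follows that

$$
\int_0^\infty2ae^{-a^2/(\kappa D)^2}K\,da\ \ge\ e^{-a_t^2/(\kappa D)^2}\int_0^\infty2aK\,da .
$$

The last integral is evaluated by putting $m(a)=2a$ in the two formulas for $W_0$ and $\kappa^2$:

$$
\int_0^\infty2aK\,da=\int_0^t\Big(\frac{\pi^2}{24}-v^2+\frac{\pi^2}8\tanh^2v\Big)\mathrm{sech}^2v\,dv .
$$

The bracket divided by $v^2$ is strictly decreasing, so the integrand changes sign once, from positive to negative. Its integral over $(0,\infty)$ is zero. Every partial integral is therefore positive, and $J_0>0$ for $y>0$.

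*(c)* We use the original units. Let $\psi=e^{-i\mu t}\phi$ be a nonzero steady state, and put $\rho=|\phi|^2$, $W=P-\gamma-\eta\rho$, $N=\int\rho$ and $m=\max\rho$. The stationary equation gives

$$
j'=W\rho,\qquad\big(\tfrac12|\phi'|^2+\mu\rho-\tfrac g2\rho^2\big)'=Wj,\qquad\rho''=2|\phi'|^2+4(g\rho-\mu)\rho .
$$

At a maximum of $\rho$, the third identity shows that $gm\le\mu$. Integrating the second from that point to $\pm\infty$ then gives $\mu m\le\int|W||j|$. The first identity gives $\int W\rho=0$, and hence $\gamma N\le\Gamma m$ and $|j|\le\Gamma m$.

Put $z=\sqrt{2\mu}$. Since $\mu N=\frac12\|\phi'\|_2^2+g\int\rho^2$, we have $\|\phi'\|_2\le z\sqrt N$. Thus $\int|j|\le zN$ and $m\le zN$. Combining these bounds,

$$
\mu m\le\Gamma^2m+\gamma zN+\eta N\Gamma m\le m\Big(\Gamma^2+\Gamma z+\frac{\eta\Gamma^2}{g\gamma}\mu\Big).
$$

By hypothesis $\eta\Gamma^2/(g\gamma)\le\frac12$. So $z^2/4\le\Gamma^2+\Gamma z$, which gives $z<5\Gamma$. Finally $\gamma N\le\Gamma m\le\Gamma zN$ implies $\gamma<5\Gamma^2$, contrary to the hypothesis. ∎
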